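\documentclass[11pt]{article}

\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\HD}{\operatorname{HD}}

\title{A Short Proof of an Exact $(p,q)$-Theorem for Unions of Intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\HD_d^{(s)}(p,q)$ be the largest piercing number of a finite family of unions of at most $s$ convex sets in $\R^d$, in which each $p$ members include $q$ with a common point. Keller and Smorodinsky (2026) showed, by bootstrapping in several stages, that $p-q+s\le\HD_1^{(s)}(p,q)\le p-q+2s+1$ for $q\ge C_0s\log(2s)\log(ep)$.

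We give a short, self-contained proof of this theorem, based on one linear program and one random sample. The argument proves more:

\noindent (i) If $p\ge q\ge2$ and $q\ge12s\ln p$, then $\HD_1^{(s)}(p,q)=p-q+s$.

\noindent (ii) If $p\ge q\ge6d\ln(4sp)$, then $\HD_d^{(s)}(p,q)$ exceeds $p-q+1$ by at most the size of a weak $\frac{q}{6sp}$-net. This removes a logarithmic factor from the bound of Keller and Smorodinsky for a general dimension.
\end{abstract}

\section{Introduction}
\subsection{Background}

\paragraph{The $(p,q)$ problem.}
A family $\F$ of at least $p$ nonempty sets has the $(p,q)$-property if each $p$ of its members include $q$ with a common point. Its piercing number $\tau(\F)$ is the least size of a point set that meets all its members. Answering a question of Hadwiger and Debrunner~\cite{HD57}, Alon and Kleitman~\cite{AK92} bounded $\tau(\F)$ in terms of $p,q,d$ for convex sets in $\R^d$, whenever $p\ge q\ge d+1$. Keller, Smorodinsky and Tardos~\cite{KST18} obtained the bound $p-q+2$ for large $q$, using a dichotomy that passes from $(p,q)$ to smaller pairs. Keller~\cite{Kel26a} recently improved it to the optimal $p-q+1$.

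\paragraph{Unions of convex sets.}
Call a union of at most $s$ convex sets $s$-convex, and call these convex sets its components. We write $\HD_d^{(s)}(p,q)$ for the maximum of $\tau(\F)$ over finite families of $s$-convex sets in $\R^d$ with the $(p,q)$-property. It is finite for $p\ge q\ge d+1$, by a theorem of Alon and Kalai~\cite{AK95}.

Throughout, components are compact. This loses nothing: select a common point of each intersecting subfamily, and shrink each component to the convex hull of the selected points it contains. The same subfamilies intersect as before. Our upper bounds allow repeated members, so it does not matter if two sets become equal.

\paragraph{Unions of intervals.}
On the line, $s$-convex sets are called $s$-intervals. Kaiser~\cite{Kai97} and Alon~\cite{Alo98} showed that $\HD_1^{(s)}(p,2)=O(ps^2)$. For fixed $q$ the order of magnitude is $ps^{q/(q-1)}$; the upper bound is from~\cite{KS26}, following Zerbib~\cite{Zer19}, and the lower bound is due to Keller~\cite{Kel26b}. On the diagonal, Gy\'arf\'as and Lehel~\cite{GL85} found that $\HD_1^{(s)}(s+1,s+1)=s$ and $\HD_1^{(s)}(s,s)=s+1$ for $s\ge2$, and Eckhoff~\cite{Eck03} showed that $\HD_1^{(2)}(p,q)\le p-q+4$ for $q\ge6$. We quote these last results from the account in~\cite{Kel26b}.

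The main one-dimensional result of Keller and Smorodinsky~\cite[Theorem~1.6]{KS26} is that, for an absolute constant $C_0$ and all $p\ge q\ge2$ and $s\ge2$,
\begin{equation}\label{eq:KS}
q\ge C_0s\log(2s)\log(ep)
\quad\Longrightarrow\quad
p-q+s\le\HD_1^{(s)}(p,q)\le p-q+2s+1.
\end{equation}
Their proof, the only one we know of,\footnote{We refer to the arXiv version of~\cite{KS26}. A revised manuscript is cited in~\cite{Kel26b}; we have not seen it.} first derives a weak bound from a hypergraph Tur\'an theorem, linear-programming duality and weak $\eps$-nets. It then iterates the dichotomy of~\cite{KST18} to reach $p-q+O(s)$, and finally applies a theorem of Zerbib at a sequence of scales to reach $p-q+2s+1$.

\paragraph{Weak $\eps$-nets.}
Let $f_d(\eps)$ be the least integer such that, for every finite nonempty multiset $P$ in $\R^d$, some $f_d(\eps)$ points meet all convex sets that contain at least $\eps|P|$ points of $P$. Rubin~\cite{Rub21,Rub22} proved that $f_d(\eps)=O_{d,\delta}(\eps^{-\rho_d-\delta})$ for all $d\ge2$ and $\delta>0$. Here $\rho_2=3/2$, $\rho_3=2.558$, $\rho_4=3.48$, and $\rho_d=(d+\sqrt{d^2-2d})/2$ for $d\ge5$. Weak nets appear only in our second theorem.

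\subsection{Our results}

\subsubsection{The exact value for families of $s$-intervals}

Our main result shows that the lower bound in~\eqref{eq:KS} is the truth, and that it remains so in a wider range.

\begin{theorem}\label{thm:main}
Let $s\ge1$ and $p\ge q\ge2$. If $q\ge12s\ln p$, then
\[
\HD_1^{(s)}(p,q)=p-q+s.
\]
\end{theorem}

This contains~\eqref{eq:KS}, with $C_0=12$ for natural logarithms. It also contains the two-value concentration theorem~\cite[Theorem~1.7]{KS26}, and shows that the smaller of the two values is the one attained.

The proof uses nothing beyond linear-programming duality and Markov's inequality. Its starting point is to forbid weights larger than $1$ in the usual fractional matching program. The dual program may then pay for piercing sets one at a time, which is how the term $p-q$ arises. Rounding the dual solution shows that the optimum is at least $\tau(\F)$. If $\tau(\F)>p-q+s$, then sampling from the primal solution produces a subfamily that violates the $(p,q)$-property. No induction is involved.

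The use of duality goes back to~\cite{AK92}, and its combination with evenly spaced points on the line to~\cite{Alo98}. Our dual program is the standard relaxation of a prize-collecting covering problem. Rounding statements such as Lemma~\ref{lem:fractional} are familiar in that area (see~\cite{KPS06}), and we claim no novelty for that lemma. The contribution here is to pair it with the sampling step.

\subsubsection{An upper bound for a general dimension $d$}

The same program replaces the dichotomy in higher dimensions as well.

\begin{theorem}\label{thm:general}
Let $d,s\ge1$ and $p\ge q\ge d+1$. If $q\ge6d\ln(4sp)$, then
\[
\HD_d^{(s)}(p,q)\le p-q+1+f_d\!\left(\frac{q}{6sp}\right).
\]
\end{theorem}

For $d\ge2$, Rubin's bound makes the last term $O_{d,\delta}((sp/q)^{\rho_d+\delta})$. Thus we recover~\cite[Theorem~1.2]{KS26}, without its factor $\log(esp/q)$.

\paragraph{Organization of the paper.}
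Section~\ref{sec:line} contains the complete proof of Theorem~\ref{thm:main}. Theorem~\ref{thm:general} is proved in Section~\ref{sec:general}.

\section{The one-dimensional case}\label{sec:line}

\subsection{A fractional bound}

For a finite family $\F$ and a number $k>0$, let $V_k(\F)$ be the value of the linear program
\begin{equation}\label{eq:primal}
\max\sum_{F\in\F}w_F
\quad\text{subject to}\quad
0\le w_F\le1\ \text{ for all }F,
\qquad
\sum_{F\ni x}w_F\le k\ \text{ for all points }x.
\end{equation}
There are only finitely many distinct constraints, so we may let $x$ range over a suitable finite set $X$. By duality, $V_k(\F)$ is also the value of
\begin{equation}\label{eq:dual}
\min\ k\,y(X)+\sum_{F\in\F}z_F
\quad\text{subject to}\quad
y,z\ge0,
\qquad
y(F)+z_F\ge1\ \text{ for all }F,
\end{equation}
where $y=(y_x)_{x\in X}$ and $y(A)=\sum_{x\in A\cap X}y_x$.

\begin{lemma}\label{lem:fractional}
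Every finite family $\F$ of nonempty $s$-intervals satisfies $\tau(\F)\le V_s(\F)$.
\end{lemma}

\begin{proof}
Take an optimal solution $(y,z)$ of~\eqref{eq:dual} with $k=s$. Lay half-open segments $J_x$, $x\in X$, end to end in the order of $X$, giving $J_x$ length $sy_x$. Choose $\theta\in[0,1)$ uniformly at random, and let $T$ consist of the points $x$ for which $J_x$ meets $\theta+\Z$. A segment of length $\ell$ meets $\theta+\Z$ with probability $\min\{1,\ell\}$, so $\E|T|\le s\,y(X)$.

Each $F\in\F$ has a component $I$ with $y(I)\ge y(F)/s$. The segments $J_x$ with $x\in I$ are consecutive, and together they form a segment of length $s\,y(I)\ge1-z_F$. Hence $T$ misses $F$ with probability at most $z_F$. Add to $T$ one point from each member that it misses. The result pierces $\F$, and its expected size is at most $s\,y(X)+\sum_Fz_F=V_s(\F)$.
\end{proof}

\subsection{The upper bound}

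Call a point a \emph{witness} for a subfamily $\cS\subseteq\F$ if it lies in at least $q$ members of $\cS$, or misses at most $p-q$ members of $\cS$. The following observation is also used in~\cite{KST18,KS26}.

\begin{lemma}\label{lem:witness}
If $\F$ has the $(p,q)$-property, then every subfamily $\cS$ has a witness.
\end{lemma}

\begin{proof}
If $|\cS|\ge p$, then $q$ members of $\cS$ share a point. Otherwise, enlarge $\cS$ to $p$ members. A point in $q$ of them misses at most $p-q$.
\end{proof}

If $Z$ is a sum of independent indicator variables and $\E Z=\mu$, then $\E\,2^Z\le e^\mu$ and $\E\,2^{-Z}\le e^{-\mu/2}$. Markov's inequality gives the Chernoff bounds
\begin{equation}\label{eq:tails}
\Pr[Z\ge t]\le2^{-t}e^{\mu},
\qquad
\Pr[Z\le t]\le2^{t}e^{-\mu/2}.
\end{equation}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Put $r=p-q$. Suppose that a family $\F$ of $s$-intervals has the $(p,q)$-property and $\tau(\F)\ge r+s+1$. We find a subfamily with no witness.

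By Lemma~\ref{lem:fractional}, we can scale down an optimal solution of~\eqref{eq:primal} to obtain weights $w_F\in[0,1]$ with total exactly $r+s+1$. This total is at most $p$, since $q>s$. Every point $x$ satisfies
\[
\sum_{F\ni x}w_F\le s,
\qquad\text{and therefore}\qquad
\sum_{F\not\ni x}w_F\ge r+1.
\]
Put $\lambda=q/(3s)\ge4\ln p$. Form $\cS$ by including each $F$ independently with probability $\pi_F=\min\{1,\lambda w_F\}$. For a point $x$, let $D_x$ count the members of $\cS$ that contain $x$, and let $M_x$ count those that miss it. We claim that
\begin{equation}\label{eq:point}
\Pr[D_x\ge q-1]\le p^{-2}
\qquad\text{and}\qquad
\Pr[M_x\le r]\le p^{-2}.
\end{equation}

For the first inequality, note that $\E D_x\le\lambda s=q/3$. By~\eqref{eq:tails} and $\ln2>2/3$, the probability is at most $2^{1-q}e^{q/3}\le2e^{-q/3}\le2p^{-4}\le p^{-2}$.

For the second, let $a$ be the number of sets $F\not\ni x$ with $\pi_F=1$. These are always chosen, so we may assume that $b=r+1-a$ is at least $1$. They have total weight at most $a$, \emph{because $w_F\le1$}. The other sets missing $x$ thus have total weight at least $b$, and the number $Z$ of them that are chosen has mean at least $\lambda b$. As $e^{-\lambda/2}\le p^{-2}$, we get from~\eqref{eq:tails} that
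\[
\Pr[M_x\le r]=\Pr[Z\le b-1]\le2^{b-1}p^{-2b}\le p^{-2}.
\]
This proves~\eqref{eq:point}. In particular, $\Pr[\cS=\emptyset]\le p^{-2}\le1/4$.

If $\cS$ is nonempty and has a witness, then every point maximizing $D_x$ is a witness, since $M_x=|\cS|-D_x$. Sliding such a point to the left, we obtain a witness that is the left endpoint of a component of some $F\in\cS$.

Now fix $F\in\F$ and one of its at most $s$ left endpoints $x$. If $F\in\cS$ and $x$ is a witness, then either $x$ lies in at least $q-1$ other members of $\cS$, or $M_x\le r$. These two events do not depend on whether $F$ is chosen, and by~\eqref{eq:point} each has probability at most $p^{-2}$. Summing over $F$ and $x$, and using $\sum_F\pi_F\le\lambda p$, we obtain
\[
\Pr[\cS\text{ has a witness}]
\le\frac14+\sum_{F\in\F}s\,\pi_F\cdot\frac{2}{p^2}
\le\frac14+\frac{2s\lambda}{p}
=\frac14+\frac{2q}{3p}<1.
\]
This contradicts Lemma~\ref{lem:witness}.
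\end{proof}

\subsection{A matching lower bound}

The example is a discrete form of the small-holes construction in~\cite[Section~3.3]{KS26}.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
We first construct a family $\mathcal G$ with the $(q,q)$-property and $\tau(\mathcal G)\ge s$. For $s=1$, take $q$ nested intervals. For $s\ge2$, let $N=\{1,\ldots,qs\}$. For each $H\subseteq N$ of size $s-1$, the set $N\setminus H$ splits into at most $s$ maximal runs of consecutive integers. Let $G_H$ be the union of the convex hulls of these runs, and let $\mathcal G$ consist of these $\binom{qs}{s-1}\ge q$ sets.

Any $q$ of them share an integer, since $q(s-1)<|N|$. If $x\in G_H$, then $\lfloor x\rfloor\in N\setminus H$. Hence any $s-1$ points all miss $G_H$, once $H$ is chosen to contain those of their integer parts that lie in $N$.

Now add $p-q$ intervals, disjoint from each other and from the members of $\mathcal G$. Any $p$ members of the new family include $q$ members of $\mathcal G$, so it has the $(p,q)$-property. Its piercing number is at least $p-q+s$.
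\end{proof}

\begin{remark}
The hypothesis on $q$ is best possible up to a factor $O(\log p)$. Indeed, for $2\le q\le s$, take for $\mathcal G$ a family attaining $\HD_1^{(s)}(s,s)=s+1$~\cite{GL85}. Adding $p-q$ intervals as above gives $\HD_1^{(s)}(p,q)\ge p-q+s+1$. We do not know whether $q\ge s+1$ already suffices in Theorem~\ref{thm:main}.
\end{remark}

\section{The upper bound in a general dimension}\label{sec:general}

In $\R^d$, lexicographic minima take the place of left endpoints, as in~\cite{KL79,KS26}. If finitely many compact convex sets have a nonempty intersection with lexicographic minimum $v$, then $v$ is the lexicographic minimum of the intersection of at most $d$ of them. To see this, apply Helly's theorem to these sets together with the convex set of all points that precede $v$.

\begin{lemma}\label{lem:value}
Let $\F$ be a finite family of $s$-convex sets in $\R^d$ with the $(p,q)$-property, where $q\ge6d\ln(4sp)$. Then $V_{q/3}(\F)<2p$.
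\end{lemma}

\begin{proof}
Otherwise~\eqref{eq:primal}, with $k=q/3$, has a feasible solution $w$ of total weight exactly $2p$. Form $\cS$ by including each $F$ independently with probability $w_F$. By~\eqref{eq:tails}, $\Pr[|\cS|<p]\le(2/e)^p<3/4$.

Following~\cite{KS26}, define a certificate to be a choice of between $1$ and $d$ members of $\F$ and of one component of each, such that these components intersect. Its point is the lexicographic minimum of that intersection. If $q$ members of $\cS$ share a point, then some certificate has all its members in $\cS$, and its point lies in at least $q-d$ further members of $\cS$.

The expected number of certificates with all members in $\cS$ is at most $\sum_{j=1}^d(2sp)^j\le2(2sp)^d$. For a fixed certificate, the further members are chosen independently of its own. By~\eqref{eq:tails}, at least $q-d$ of them contain its point with probability at most $2^{d-q}e^{q/3}\le2^de^{-q/3}$. So the probability that $q$ members of $\cS$ share a point is at most
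\[
2(4sp)^de^{-q/3}\le2(4sp)^{-d}\le\frac14 .
\]
Thus some outcome has at least $p$ members, no $q$ of which share a point. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $\F$ be as in Lemma~\ref{lem:value}. Take rational optimal solutions $w$ of~\eqref{eq:primal} and $(y,z)$ of~\eqref{eq:dual}, with $k=q/3$. The lemma gives $y(X)<6p/q$.

Put $\mathcal A=\{F\in\F:z_F>0\}$. By complementary slackness, $w_F=1$ for all $F\in\mathcal A$, so no point lies in more than $q/3$ members of $\mathcal A$. The witness supplied by Lemma~\ref{lem:witness} must therefore miss at most $p-q$ members of $\mathcal A$. Hence $\tau(\mathcal A)\le p-q+1$.

Every $F\notin\mathcal A$ has $y(F)\ge1$, so one of its components has $y$-weight at least $1/s\ge\eps\,y(X)$, where $\eps=q/(6sp)$. Clearing denominators turns $y$ into a multiset of points. A weak $\eps$-net for this multiset has at most $f_d(\eps)$ points and pierces $\F\setminus\mathcal A$.
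\end{proof}

\end{document}
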